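\documentclass[12pt, a4paper]{amsart}

\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{tikz}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\hM}{\widehat M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Refined spin models without the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collari and Lisca showed that every refined spin model defines an invariant of symmetric union diagrams up to symmetric equivalence, and up to weak symmetric equivalence when the model is of type II. We give a short, self-contained proof in which the distinguished crossings are allowed to leave the axis. One star-triangle identity lets a strand pass across any crossing. Independence of the coloring then follows by sweeping a circle across the diagram, the most complicated symmetric move reduces to a one-line braid identity, and the remaining moves require no summation over spins. The argument also removes the hypothesis of translation invariance from the connected sum formula.
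\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Symmetric diagrams and symmetric equivalences}\label{ss:moves}

Denote by $B$ the vertical coordinate line of $\bR^2$, called the \emph{axis}, and by $\rho$ the reflection in $B$. An oriented link diagram $D$ transverse to $B$ is \emph{symmetric} if applying $\rho$ has the same effect on $D$ as reversing its orientation and switching its crossings on $B$. It is a \emph{symmetric union} if, in addition, $\rho$ preserves each link component. Diagrams are considered up to orientation-preserving diffeomorphisms of the plane commuting with $\rho$.

We recall the moves of Eisermann and Lamm~\cite[\S 2.3]{EL11} using braid words. Strands run horizontally and are numbered from the top, and words are read from left to right. The letter $\si_i$ denotes a crossing of the $i$-th and $(i+1)$-st strands in which the descending strand is over, and $\si_i^{-1}$ denotes the opposite crossing. The letters $\tau_i$ and $\tau'_i$ denote crossings of the same two strands which lie on the axis; each of $\tau,\tau'$ stands for an arbitrary but fixed choice of overstrand, descending or ascending. Set $\beta=\si_2\si_1\si_3\si_2$ and let $\ep=\pm1$. The \emph{symmetric Reidemeister moves} are the ordinary moves $R1$, $R2$, $R3$, performed in mirror pairs away from $B$, together with the following moves centered on $B$:
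\begin{align*}
S2(h)&: & \si_1^{\ep}\si_1^{-\ep}&\longleftrightarrow 1, &
S3&: & \si_1^{\ep}\tau_2\si_1^{-\ep}&\longleftrightarrow \si_2^{-\ep}\tau_1\si_2^{\ep},\\
S2(\pm)&: & \si_1^{\ep}\tau_1\si_1^{-\ep}&\longleftrightarrow \tau_1, &
S4&: & \beta^{\ep}\tau_1\tau'_3\beta^{-\ep}&\longleftrightarrow \tau'_1\tau_3.
\end{align*}
There are two further moves. The move $S1$ is an $R1$ move whose crossing lies on $B$, and $S2(v)$ is an $R2$ move both of whose crossings lie on $B$. Pictures can be found in~\cite[Figures~3 and~5]{CL19}.

\begin{defns}[\cite{CL19}]
\emph{Symmetric equivalence} of symmetric diagrams is the equivalence relation generated by the symmetric Reidemeister moves and $S1$. Adding $S2(v)$ to the generators gives \emph{weak symmetric equivalence}.
\end{defns}

\subsection{The invariants of Eisermann--Lamm and Collari--Lisca}\label{ss:earlier}

Eisermann and Lamm~\cite{EL11} constructed an invariant of weak symmetric equivalence by using one variable of the Kauffman bracket on the axis and another one off it. Collari and Lisca~\cite{CL19} did the analogous thing for the spin models of Jones~\cite{Jo89}, weighting the crossings on the axis by a matrix from the Nomura algebra~\cite{No97} of the model. Their main result~\cite[Theorem~2.4]{CL19} is the invariance of the resulting partition functions. They used it to distinguish two diagrams of the knot $10_{42}$ which the refined bracket does not separate. Their later paper~\cite{CL21} obtains a different obstruction by inserting twists on the axis, and quotes the invariance theorem from~\cite{CL19}.

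The proof in~\cite{CL19} is the only one known to us. It takes the self-duality of the Nomura algebra from~\cite{JMN98} and goes through the moves in six propositions. Independence of the checkerboard coloring is obtained by carrying a strand around the diagram through symmetric positions. The longest step is the move $S4$, where a graph with eight vertices is reduced by four star-triangle transformations and three cancellations of edges.

\subsection{Results and contents of the paper}\label{ss:results}

We give a simpler proof of that result, stated below as Theorem~\ref{t:main}. The partition function depends on \emph{which} crossings are distinguished, but not on where they lie. We therefore mark the crossings on the axis, and then discard both the axis and the symmetry. For marked diagrams only the $R2$ and $R3$ moves call for a summation over spins, and all the $R3$ moves are covered by a single case. Two things which are not available among symmetric diagrams now finish the proof. A circle can be swept across the diagram, which exchanges the colors and also takes care of disconnected diagrams. A marked crossing can be slid off the axis, which decomposes $S4$ into $R2$ and $R3$ moves. No result on spin models or Nomura algebras is quoted.

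Several ingredients are borrowed. The translation of $R2$ and $R3$ into matrix identities, and the idea of exchanging the colors by moving a strand, are due to Jones~\cite[\S 2]{Jo89}. Sweeping a circle and normalizing by an Euler characteristic are standard devices for shaded diagrams. Lemma~\ref{l:dual} is the part of self-duality~\cite{No97,JMN98} that we need, with a direct proof. Passing a strand across a distinguished crossing is one of Kauffman's rigid vertex moves~\cite{Ka89}, and in braid form it is a relation of the singular braid monoid~\cite{Ba92,Bi93}. The closest precedents for our point of view are the non-symmetric diagrams transverse to the axis used in~\cite{EL11}, and the observation~\cite[Remark~3.2]{CL19}, used there for $S4$, that star-triangle identities apply to arbitrary graphs with distinguished edges.

In Section~\ref{s:models} we define the invariants and state the theorem, which is proved in Section~\ref{s:proof}. In Section~\ref{s:application} we deduce a connected sum formula valid for all refined spin models.

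\section{Spin models and their refinements}\label{s:models}

\subsection{Spin models}\label{ss:spin}

Fix $n\geq2$, a square root $d$ of $n$, and the set of \emph{spins} $X=\{1,\dots,n\}$. Matrices are complex and indexed by $X$. We write $\circ$ for the entrywise product and $J$ for the matrix with all entries equal to $1$. Let $W^+$ and $W^-$ be symmetric matrices such that
\begin{equation}\label{e:inverse}
W^+\circ W^-=J\qquad\text{and}\qquad W^+W^-=nI,
\end{equation}
and for $a,b\in X$ define $Y_{ab}\in\bC^X$ by $Y_{ab}(x)=W^+(x,a)W^-(x,b)$. The pair $(W^+,d)$ is a \emph{spin model} if $W^+Y_{ab}=d\,W^-(a,b)\,Y_{ab}$ for all $a,b$. Its \emph{Nomura algebra} $N_W$ consists of the matrices for which every $Y_{ab}$ is an eigenvector.

\begin{rmk}
The second equation in~\eqref{e:inverse} belongs to Jones' definition~\cite[Definition~2.1]{Jo89}. It is not displayed in~\cite{CL19}, but the results quoted there assume it, and it cannot be dropped. Indeed, $W^+=V^+=d^{-1/2}J$ satisfies all the other requirements of this section, and for this choice a mirror pair of kinks can change the partition function of the round unknot from $d$ to $d^3$.
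\end{rmk}

A diagram $D$ with a checkerboard coloring $c$ has a \emph{Tait graph} $\Ga_D$, with a vertex for each black region and an edge for each crossing. An edge $e$ has sign $s(e)=+$ if the overstrand, turned counterclockwise, sweeps the black quadrants, and $s(e)=-$ otherwise. This agrees with the figures of~\cite{CL19}. We shall use three immediate consequences of the rule.
\begin{enumerate}
\item[(a)] Exchanging the colors around a crossing reverses the sign of its edge.
\item[(b)] If a strand is over at two consecutive crossings, or under at both, the two edges have opposite signs. This is because the color to the left of a strand changes at each crossing.
\item[(c)] If $D$ is oriented and the quadrant between the two outgoing branches of a crossing is black, the sign of the edge is the sign of the crossing.
\end{enumerate}

\subsection{Refined spin models}\label{ss:refined}

Given a spin model and a symmetric matrix $A^+\in N_W$, define a matrix $A^-$ by $A^+Y_{ab}=d\,A^-(a,b)\,Y_{ab}$. For $A^+=W^+$ this gives back $W^-$.

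\begin{lemma}\label{l:dual}
The matrix $A^-$ is symmetric, and for $s\in\{+,-\}$ and $a,b,y\in X$ we have
\begin{equation}\label{e:ST}
\sum_{x\in X}A^{s}(y,x)\,W^+(x,a)\,W^-(x,b)=d\,A^{-s}(a,b)\,W^+(y,a)\,W^-(y,b).
\end{equation}
\end{lemma}

\begin{proof}
Since $Y_{ba}^{\mathsf T}Y_{ab}=n$, we have $nd\,A^-(a,b)=Y_{ba}^{\mathsf T}A^+Y_{ab}$, which is symmetric in $a$ and $b$. Equation~\eqref{e:ST} says that $A^sY_{ab}=d\,A^{-s}(a,b)\,Y_{ab}$, so for $s=+$ it holds by definition. Multiply this case by $W^-(a,z)W^+(y,b)$ and sum over $a$. By~\eqref{e:inverse} the result is
\[
n\,A^+(y,z)\,Y_{yz}(b)=d\sum_{a\in X}A^-(b,a)\,Y_{yz}(a).
\]
Thus $A^-Y_{yz}=d\,A^+(y,z)\,Y_{yz}$ for all $y,z$, which is the case $s=-$.
\end{proof}

Taking $a=b$ in~\eqref{e:ST} shows that each of $A^\pm$ has constant diagonal. We denote the diagonal entry by $\al_{A^\pm}$.

\begin{defns}[\cite{CL19}]
A \emph{refined spin model} $\hM=(W^+,V^+,d)$ consists of a spin model $(W^+,d)$ and a symmetric matrix $V^+\in N_W$ with $\al_{V^+}\al_{V^-}\neq0$. It is \emph{of type II} if $V^+\circ V^-=J$.
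\end{defns}

Let $(D,c)$ be a colored symmetric diagram. Give an edge $e$ of $\Ga_D$, with endpoints $v_e$ and $w_e$, the matrix $A_e=V^{s(e)}$ if its crossing lies on the axis, and $A_e=W^{s(e)}$ if it does not. Put
\begin{equation}\label{e:sum}
\Sigma(D,c)=\sum_{\varphi}\ \prod_{e}A_e\bigl(\varphi(v_e),\varphi(w_e)\bigr),
\end{equation}
where $\varphi$ runs over the assignments of spins to the vertices of $\Ga_D$. If $D$ is connected and has $N$ black regions, its \emph{partition function} is $Z_{\hM}(D,c)=d^{-N}\Sigma(D,c)$. In general, $Z_{\hM}(D,c)$ is the product of these numbers over the connected components of $D$, with the induced colorings. The \emph{normalized partition function} is
\[
I_{\hM}(D,c)=\al_{V^+}^{-p_B(D)}\,\al_{V^-}^{-n_B(D)}\,Z_{\hM}(D,c),
\]
where $D$ has $p_B(D)$ positive and $n_B(D)$ negative crossings on the axis.

The following is~\cite[Theorem~2.4]{CL19}. It is stated there for symmetric unions, a restriction that our proof does not need.

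\begin{thm}[Collari--Lisca]\label{t:main}
Let $\hM$ be a refined spin model, and let $D_1$ and $D_2$ be oriented symmetric diagrams with arbitrary checkerboard colorings $c_1$ and $c_2$. If $D_1$ and $D_2$ are symmetrically equivalent, then
\[
I_{\hM}(D_1,c_1)=I_{\hM}(D_2,c_2).
\]
If $\hM$ is of type II, it is enough that $D_1$ and $D_2$ be weakly symmetrically equivalent.
\end{thm}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Fix a refined spin model $\hM$. A \emph{marked diagram} is any link diagram $D\subset\bR^2$, connected or not, with some of its crossings marked. Define $\Sigma(D,c)$ by~\eqref{e:sum}, using $V^\pm$ at the marked crossings and $W^\pm$ at the others, and set
\[
Z(D,c)=d^{-\chi}\,\Sigma(D,c),
\]
where $\chi$ is the Euler characteristic of the union of the open black regions in $S^2=\bR^2\cup\{\infty\}$. If $D$ is connected, all its regions are disks and $\chi=N$.

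\subsection{Invariance under the $R2$ and $R3$ moves}\label{ss:slides}

A \emph{slide} is either an $R2$ move on two unmarked crossings, or an $R3$ move in which a strand $\ell$ passes over or under a crossing $q$, the two crossings on $\ell$ being unmarked. The crossing $q$ may or may not be marked, and it keeps its status. The coloring is left unchanged outside the disk where the move takes place.

\begin{prop}\label{p:slide}
Slides do not change $Z(D,c)$.
\end{prop}

\begin{proof}
We name regions after their spins. The identities below hold for all values of the spins, so it does not matter whether some of the outer regions coincide.

In an $R2$ move the two edges have opposite signs by (b). If the bigon is white, they are parallel, and they cancel because $W^+\circ W^-=J$; the number $\chi$ does not change. If the bigon is black, let $a$ and $b$ be the black regions at its corners. Summing over the spin of the bigon gives $(W^+W^-)(a,b)=n\delta_{ab}$. The move joins $a$ and $b$ by a band, so it divides $\Sigma$ by $n=d^2$. It also lowers $\chi$ by $2$, since it removes a disk and adds a band. Hence $Z$ is unchanged.

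\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[black!18] (0,0)--(1,1.5)--(-1,1.5)--cycle;
\fill[black!18] (0,0)--(-0.6,-0.9)--(0.6,-0.9)--cycle;
\fill[black!18] (-0.6,-0.9)--(-1.8,-0.9)--(-1.8,-1.5)--(-1,-1.5)--cycle;
\fill[black!18] (0.6,-0.9)--(1.8,-0.9)--(1.8,-1.5)--(1,-1.5)--cycle;
\draw[thick] (-1,-1.5)--(1,1.5) (1,-1.5)--(-1,1.5);
\draw[very thick] (-1.8,-0.9)--(1.8,-0.9);
\fill (0,0) circle (2pt);
\node at (0,1.1) {$y$};
\node at (0,-0.58) {$x$};
\node at (-1.35,-1.22) {$a$};
\node at (1.35,-1.2) {$b$};
\node at (-0.85,-0.65) {$+$};
\node at (0.85,-0.65) {$-$};
\node at (0.35,0) {$s$};
\node at (-2.05,-0.9) {$\ell$};
\draw[<->,thick] (2.4,0)--(3.6,0);
\begin{scope}[xshift=6cm]
\fill[black!18] (-0.6,0.9)--(0.6,0.9)--(1,1.5)--(-1,1.5)--cycle;
\fill[black!18] (0,0)--(-0.6,0.9)--(-1.8,0.9)--(-1.8,-1.5)--(-1,-1.5)--cycle;
\fill[black!18] (0,0)--(0.6,0.9)--(1.8,0.9)--(1.8,-1.5)--(1,-1.5)--cycle;
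\draw[thick] (-1,-1.5)--(1,1.5) (1,-1.5)--(-1,1.5);
\draw[very thick] (-1.8,0.9)--(1.8,0.9);
\fill (0,0) circle (2pt);
\node at (0,1.2) {$y$};
\node at (-1.2,-0.2) {$a$};
\node at (1.2,-0.2) {$b$};
\node at (-1.1,1.13) {$+$};
\node at (1.1,1.13) {$-$};
\node at (0,-0.7) {$-s$};
\node at (2.05,0.9) {$\ell$};
\end{scope}
\end{tikzpicture}
\caption{The strand $\ell$ passes the crossing $q$, shown as a dot. Each crossing is labeled with the sign of its edge.}
\label{f:R3}
\end{figure}

In an $R3$ move the small triangle is black on exactly one side of the move (Figure~\ref{f:R3}). Call it $x$, and let $y$ be the black region opposite to it at $q$. By (b) the edges at its other two corners have opposite signs. Name the regions at these corners so that $xa$ is positive and $xb$ is negative, and let $s$ be the sign of $xy$. The move exchanges the colors around each of the three crossings. By (a), it therefore replaces the edges $xy$, $xa$, $xb$ with edges $ab$, $yb$, $ya$ of signs $-s$, $-$, $+$. The local contributions to $\Sigma$ are thus the two sides of~\eqref{e:ST} without the factor $d$, where $A=V$ if $q$ is marked and $A=W$ otherwise. The factor $d$ is accounted for by the loss of the disk $x$, which lowers $\chi$ by $1$.
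\end{proof}

\subsection{Independence of the coloring}\label{ss:color}

\begin{prop}\label{p:color}
The number $Z(D)=Z(D,c)$ does not depend on $c$. It is the product of the values of $Z$ on the connected components of $D$.
\end{prop}

\begin{proof}
Adding a small circle inside a region, and reversing the color of the disk it bounds, multiplies $Z$ by $d$. Indeed, a new black disk multiplies $\Sigma$ by $n$ and raises $\chi$ by $1$, while a new white disk preserves $\Sigma$ and lowers $\chi$ by $1$.

Let $\bar c$ be the coloring opposite to $c$, and let $O_t$ be the circle of radius $t$ about a point not on $D$. Lay $O_t$ over $D$, leave the new crossings unmarked, and color $D\cup O_t$ by $c$ outside $O_t$ and by $\bar c$ inside. After a small perturbation of $D$, the diagram $D\cup O_t$ changes with $t$ only by planar isotopies and slides: an $R2$ move at each tangency, and an $R3$ move at each crossing of $D$. So its value under $Z$ is constant. For small $t$ this value is $d\,Z(D,c)$. For large $t$ the circle bounds a small disk around $\infty$, and the value is $d\,Z(D,\bar c)$. This proves the first claim.

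If $D$ is disconnected, a simple closed curve in one of its regions separates it into nonempty diagrams $D'$ and $D''$. Color that region white. The black regions of $D$ are then those of $D'$ together with those of $D''$, so $Z(D)=Z(D')Z(D'')$. The second claim follows by induction.
\end{proof}

\subsection{Invariance under the symmetric moves}\label{ss:symmetric}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Given a symmetric diagram $D$, mark its crossings on the axis. By Proposition~\ref{p:color} we have $Z_{\hM}(D,c)=Z(D)$ for both colorings $c$. At a crossing on the axis, symmetry forces the two strands to point to the same side of $B$, so the sign of the crossing depends only on which strand is over. Hence $p_B$ and $n_B$ are changed only by $S1$ and $S2(v)$.

The moves $R2$ and $R3$ off the axis, $S2(h)$ and $S3$ are slides, and $S4$ is a composition of slides. To see the latter, let $\tau_i$ and $\tau'_i$ now denote marked crossings, and write $\sim$ for equivalence under slides and planar isotopy. The $R3$ slides give $\si_i\si_k\tau_i\sim\tau_k\si_i\si_k$ when $|i-k|=1$. For $\{i,j\}=\{1,3\}$ we get
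\[
\beta\tau_i\sim\si_2\si_j\,\si_i\si_2\tau_i\sim\si_2\si_j\tau_2\,\si_i\si_2\sim\tau_j\,\si_2\si_j\si_i\si_2\sim\tau_j\beta .
\]
The same holds for $\tau'$, and $\beta\beta^{-1}\sim1\sim\beta^{-1}\beta$ by $R2$ slides. Hence $\beta^{\ep}\tau_1\tau'_3\beta^{-\ep}\sim\tau'_1\tau_3$. By Proposition~\ref{p:slide}, all these moves preserve $I_{\hM}$.

For each remaining move, choose the coloring in which the monogon or the bigons created by the move are white. The vertices of $\Ga_D$ and the number $\chi$ then stay the same, and the move only adds edges.
\begin{itemize}
\item A kink of sign $s$ adds a loop, which has sign $s$ by (c). If the kink is marked, this multiplies $Z$ by $\al_{V^s}$, which the normalization cancels; this settles $S1$. If it is unmarked, the factor is $\al_{W^s}$. The two kinks of a mirror pair have opposite signs, and $\al_{W^+}\al_{W^-}=1$; this settles $R1$.
\item The move $S2(\pm)$ keeps the marked edge and its sign, and adds two parallel edges with matrices $W^+$ and $W^-$. They cancel because $W^+\circ W^-=J$.
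\item The move $S2(v)$ adds two parallel edges with matrices $V^+$ and $V^-$, and raises both $p_B$ and $n_B$ by $1$. If $\hM$ is of type II, the edges cancel and $\al_{V^+}\al_{V^-}=1$.
\end{itemize}
Only the last move used the type II hypothesis, so both statements are proved.
\end{proof}

\section{An application}\label{s:application}

Let $D_1$ and $D_2$ be symmetric union diagrams, with $D_1$ placed above $D_2$. Suppose that the lowest point of $D_1\cap B$ and the highest point of $D_2\cap B$ are not crossings, and that the arcs through these points are oppositely oriented. Surgery along the segment of $B$ between the two points gives the \emph{connected sum} $D_1\#D_2$ of~\cite[\S 2.5]{EL07}. The next formula is obtained in~\cite[Proposition~4.1]{CL19} for models invariant under a cyclic shift of the spins.

\begin{prop}\label{p:sum}
For every refined spin model $\hM$,
\[
I_{\hM}(D_1\#D_2)=\frac1d\,I_{\hM}(D_1)\,I_{\hM}(D_2).
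\]
\end{prop}

\begin{proof}
Color $D_1\sqcup D_2$ so that the region between the two diagrams is black. The surgery cuts this region along an arc joining two distinct boundary components. The region stays connected, so $\Sigma$ is unchanged, while $\chi$ increases by $1$. By Proposition~\ref{p:color},
\[
d\,Z(D_1\#D_2)=Z(D_1\sqcup D_2)=Z(D_1)Z(D_2).
\]
The numbers $p_B$ and $n_B$ are additive, and the formula follows.
\end{proof}

Translation invariance enters~\cite[Theorem~4.2]{CL19}, on the inequivalence of iterated connected sums, only through this formula. That theorem therefore holds for all refined spin models.

\end{document}
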